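# Kinetics and exact tails of the grain size distribution in crystallization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both ends of the grain size distribution produced by nucleation and growth, in every dimension $d\ge2$, for any centrally symmetric convex growth shape and a wide class of nucleation histories. This class contains the dilute limit of the lattice model of Castro, Sánchez and Domínguez-Adame. Both ends are explicit functionals of the crystalline fraction $X(t)$. In the plane, the fraction of grains larger than an isolated grain of age $t$ is $[1-X(t)]^{2m(t)}$ to leading exponential order, where $m(t)$ is the transient Avrami exponent. For spherical growth we also find the order of the first correction, up to a logarithm. The fraction of grains with volume below $v$ vanishes as $v^{2/d}$, with an amplitude that we compute. It follows that the usual gamma and exponential laws are not exact at any finite nucleation rate.

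## I. INTRODUCTION

The properties of a polycrystalline film depend on the sizes of its grains, and these are set by the competition between nucleation and growth. The Kolmogorov-Johnson-Mehl-Avrami (KJMA) theory [1] gives the crystalline fraction $X(t)$ during the transformation. It does not give the size distribution of the product.

Castro, Sánchez and Domínguez-Adame [2] identified the relation between this distribution and the KJMA exponent as an open question. They studied a lattice model in which nucleation is confined to a random set of sites. In their planar simulations the exponent moves from 2 to 3 as nucleation slows down. At the same time the distribution of the reduced area $A'=A/\bar A$ moves from a gamma law of index about 3.65 [3] to approximately $e^{-A'}$ [4]. Both laws are phenomenological, and no formula relating the two crossovers was obtained.

Exact size distributions are known in one dimension [5]. In higher dimensions there are exact means and variances [6–9]. The most accurate distributions, due to Pineda, Bruna and Crespo [8] and to Farjas and Roura [9], are approximations by mixtures of gamma laws with the correct first two moments. For simultaneous nucleation of spheres at density $c$ (the Poisson–Voronoi tessellation), Hug, Reitzner and Schneider [10] showed that $\ln\Pr(V\ge v)\sim-2^dcv$ for the grain volume $V$. Related work treats large inradii of Voronoi [11] and Laguerre [12] cells, and small cells of hyperplane tessellations [13]. We know of no exact result on either tail of the grain volume, for $d\ge 2$, when nucleation continues during growth.

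In this paper we obtain both tails. In the plane, the large grains obey

$$\Pr(A\ge a)=[1-X(t_a)]^{\,2m(t_a)\,(1+o(1))},\tag{1}$$

where $t_a$ is the age at which an isolated grain reaches area $a$, and $m$ is the local slope of the KJMA plot. In any dimension, the small grains obey

$$\Pr(V\le v)\sim\alpha_B\left\langle\Big(\frac{\dot X}{1-X}\Big)^2\right\rangle v^{2/d}.\tag{2}$$

Here the average is over the birth times of the grains, and $\alpha_B$ depends only on the growth shape $B$.

Section II defines the model and derives its dilute limit. Section III proves Eq. (1) in a sharper $d$-dimensional form, proves Eq. (2), and compares both with the laws used in Ref. [2]. Section IV summarizes the results and their limitations.

## II. THE MODEL

### A. Evolution rules

Each site of $\mathbb Z^d$ is independently a *potential* site with probability $c$. Initially all sites are untransformed, and they are updated in parallel as follows [2].

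- An untransformed potential site with no transformed neighbor starts a new grain with probability $n$.
- An untransformed site with a transformed neighbor joins the grain of such a neighbor with probability $g$.
- Transformed sites never change.

In the second rule we take a neighbor that was transformed earliest, whereas Ref. [2] chooses at random among the neighboring grains. The two rules agree for $g=1$, the value used for most of the size distributions in Ref. [2]. For $g=1$ we also allow the triangular lattice, viewed as $\mathbb Z^2$ with six neighbors.

An isolated grain follows Richardson's growth process. His shape theorem [14] provides a norm $\|\cdot\|$, with unit ball $B$, such that for every $\epsilon>0$ the grain of age $t$ lies between $(1-\epsilon)tB$ and $(1+\epsilon)tB$ with probability tending to one. For $g=1$ this is elementary, and the planar shapes are a square and a hexagon.

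### B. Physically relevant magnitudes

We now define the continuum model, for an arbitrary norm. Let $b$ be the volume of $B$. We write $|\cdot|$ for the volume of a set or the Euclidean length of a vector.

Nucleation attempts form a Poisson process $\Pi$ of points $(y,s)\in\mathbb R^d\times[0,\infty)$ with intensity $\mu=\mathrm dy\,\Lambda(\mathrm ds)$. We write $\Lambda(t)=\Lambda([0,t])$ and assume that, for some $\beta\ge0$,

$$\Lambda(t)>0,\qquad \Lambda(\lambda t)\le\lambda^\beta\Lambda(t)\qquad(t>0,\ \lambda\ge1).\tag{3}$$

This includes site saturation ($\Lambda$ constant), homogeneous nucleation ($\Lambda=It$), all power laws, and Avrami's exhaustible sites, $\Lambda=c(1-e^{-nt})$.

An attempt $(y,s)$ reaches $x$ at time $s+\|x-y\|$, and each point belongs to the attempt that reaches it first. An attempt added at the origin at time $t$ therefore obtains the grain

$$Z_t=\{x:\ t+\|x\|\le s+\|x-y\|\ \text{ for all }(y,s)\in\Pi\}.$$

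Clearly $Z_t\subset Z_0$. Since $\|\lambda x-y\|\ge\|x-y\|-(1-\lambda)\|x\|$ for $0\le\lambda\le1$, the grain is star-shaped about the origin. It is thus nonempty exactly when it contains the origin, and we then say that the attempt *survives*. This has probability

$$1-X(t)=e^{-Y(t)},\qquad Y(t)=b\int_{[0,t]}(t-s)^d\,\Lambda(\mathrm ds),$$

which is the KJMA formula. The transient exponent is $m(t)=tY'(t)/Y(t)$. The derivative $Y'=\dot X/(1-X)$ is continuous and nondecreasing, with $Y'(0)=0$.

The final density of grains is $N=\int e^{-Y}\mathrm d\Lambda$, and their mean volume is $1/N$ [7,9]. The volume $V$ of a typical grain has the law

$$\Pr(V\in\cdot\,)=\frac1N\int\Lambda(\mathrm dt)\,\Pr(Z_t\ne\emptyset,\ |Z_t|\in\cdot\,).\tag{4}$$

We use polar coordinates $y=\rho\theta$ with $\|\theta\|=1$. In them $\mathrm dy=bd\,\rho^{d-1}\mathrm d\rho\,\sigma(\mathrm d\theta)$, where $\sigma$ is a probability measure on $\partial B$ comparable to surface area.

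### C. Time and length scales

The large grains will be governed by the function

$$\Phi(R)=b\int_{[0,R]}\big[(2R-s)^d-s^d\big]\,\Lambda(\mathrm ds).\tag{5}$$

The symbols $\lesssim$ and $\asymp$ hide positive constants that depend only on $d$, $B$ and $\beta$, and the same holds for the constants $C$ and $C_i$.

Integration by parts writes both $Y(t)/t^d$ and $\Phi(t)/t^d$ as $\int_0^1\Lambda(tu)\,\mathrm du$ with a fixed positive weight inserted. By Eq. (3), for $f=Y$ or $f=\Phi$,

$$f(t)\asymp t^d\Lambda(t),\qquad \lambda^df(t)\le f(\lambda t)\le\lambda^{d+\beta}f(t)\quad(\lambda\ge1).\tag{6}$$

Define the characteristic time $t_1$ by $Y(t_1)=1$. Then

$$N\asymp\Lambda(t_1),\qquad \Lambda(t)\lesssim N\,[1+Y(t)].\tag{7}$$

Indeed, $N\ge e^{-1}\Lambda(t_1)$, and splitting the integral at the times $2^kt_1$ gives $N\le\Lambda(t_1)[1+\sum_{k\ge0}2^{\beta(k+1)}\exp(-2^{kd})]$. The second estimate is then clear for $t\le t_1$. For $t\ge t_1$ it follows from $\Lambda(t)\lesssim Y(t)/t_1^d\asymp Y(t)\Lambda(t_1)$.

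The continuum model describes the lattice when the grains contain many sites. Let $h$ be the lattice spacing and the time step, and keep $g$ fixed.

**Proposition 1.** *Let $c$ and $n$ vary with $h\to0$ so that, for all $t>0$,*

$$\Lambda_h(t)=h^{-d}c\,[1-(1-n)^{\lfloor t/h\rfloor}]\to\Lambda(t),$$

*where $\Lambda$ satisfies Eq. (3). Given that the origin nucleates, $h^d$ times the number of sites in its grain converges in law to $V$.*

The choice $c=\hat ch^d$, $n=\hat nh$ gives $\Lambda=\hat c(1-e^{-\hat nt})$. Site saturation and homogeneous nucleation arise when $n/h\to\infty$ and $n/h\to0$, respectively.

*Proof.* Give each potential site $y$ a geometric time $\nu_y$ of parameter $n$, and each site $x$ a geometric delay $\tau_x$ of parameter $g$. The site $y$ nucleates if no neighbor is transformed before step $\nu_y$. Any other site $x$ is transformed $\tau_x$ steps after its earliest neighbor.

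Let $D(y,x)$ be the least sum of delays along a path from $y$ to $x$, with $y$ excluded. Tracing earliest neighbors backwards shows that $x$ is transformed at time $\min_y[\nu_y+D(y,x)]$, the minimum being over actual nuclei, and that it joins the grain of a minimizer. By the shape theorem, for each $y$, $hD(y,x)-\|hx-hy\|\to0$ in probability, uniformly for bounded $hx-hy$.

The points $(hy,h\nu_y)$ are independent of the delays and converge in law to $\Pi$. We couple them so that they converge almost surely, and condition the origin on $h\nu_0=t_h\to t$. Almost surely:

1. No attempt occurs exactly when another reaches its position.
2. The points reached simultaneously from the origin and from another attempt have zero volume, by Fubini's theorem.
3. $Z_t$ lies in the interior of $LB$ for some $L$. (The radii $R_j$ of Sec. III A are finite.)

Influence travels at most one site per step. Hence only finitely many attempts affect $(L+1)B$ up to time $t+L+2$, and we discard the others.

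With probability tending to one, the lattice nuclei are exactly the surviving attempts. A surviving attempt is reached by no other before its birth. A nonsurviving one is overtaken by the attempt that reaches it first, and that attempt survives by the triangle inequality.

Within $(L+1)B$, the lattice grain therefore fills every compact set on which the origin is strictly first, and avoids every compact set on which it is strictly beaten. Being connected, it does not leave this ball. By item 2, its volume converges to $|Z_t|$.

It remains to integrate against $\Lambda_h(\mathrm dt)$. On bounded intervals the integrals converge by the above. For large $t$, follow a shortest path to the origin from the nearest site with $h\nu_y\le1$. The rescaled length of this path and the rescaled sum of its delays have exponential tails, uniformly in $h$. The probability of nucleating at time $t$ is therefore uniformly exponentially small, while $\Lambda_h(t)=O(t)$. Normalizing gives Eq. (4). ∎

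## III. RESULTS AND DISCUSSION

### A. Large grains

**Theorem 2.** *Let $v=bR^d$ and $\Phi=\Phi(R)$. Whenever $\Phi$ exceeds a constant depending only on $d$, $B$ and $\beta$,*

$$-C\ln\Phi\ \le\ \ln\Pr(V\ge v)+\Phi\ \le\ C\,\Phi^{1-1/d}(\ln\Phi)^{1/d}.\tag{8}$$

*If $B$ is the Euclidean unit ball and $\gamma=(d-1)/(d+1)$, then*

$$C^{-1}\Phi^{\gamma}\ \le\ \ln\Pr(V\ge v)+\Phi\ \le\ C\,\Phi^{\gamma}\ln\Phi.\tag{9}$$

The bounds are uniform in the nucleation history, so they hold throughout the crossover from slow to fast nucleation. For site saturation $\Phi=2^dcv$, in agreement with Ref. [10].

Two ingredients are classical for Voronoi cells: confining a cell by sectors, and producing a large cell by emptying a region around its nucleus (see, e.g., Refs. [6,15]). For $d=2$, the scale $\Phi^{1/3}$ is that of the number of vertices of a Voronoi cell with large inradius [11]. The main step below is a convexity property of $\Phi$, which makes the sector bound sharp.

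*Proof of the upper bounds.* For small $\epsilon$, divide $\partial B$ into $M\lesssim\epsilon^{1-d}$ sets $S_j$ of norm diameter at most $\epsilon$. Put $\sigma_j=\sigma(S_j)$, and ignore null sets. For $0\le s\le r$ define

$$w_r(s)=[(1-\epsilon)r-s]_+\quad\text{(general norm)},\qquad w_r(s)=[(r-s)^2-2\epsilon^2r^2]_+^{1/2}\quad\text{(Euclidean)}.$$

An attempt $(\rho\theta',s)$ with $\theta'\in S_j$ and $|\rho-r|<w_r(s)$ reaches every point $r\theta$ with $\theta\in S_j$ before time $r$. In the first case this follows from $\|r\theta-\rho\theta'\|\le|r-\rho|+\epsilon r$. In the second it follows from $\rho<2r$ and

$$|r\theta-\rho\theta'|^2=(r-\rho)^2+r\rho\,|\theta-\theta'|^2.\tag{10}$$

Let $R_j$ be the infimum of those $r$ for which such an attempt exists. The $R_j$ are independent, because they involve disjoint parts of $\Pi$. Since $Z_0$ is star-shaped,

$$|Z_0|\le\sum_j\sigma_j\,bR_j^d.\tag{11}$$

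For given $r$, the expected number of such attempts is

$$\sigma_j\,b\int_{[0,r]}\big[(r+w_r)^d-(r-w_r)^d\big]\,\mathrm d\Lambda.$$

It would equal $\sigma_j\Phi(r)$ if $w_r(s)$ were $r-s$. The deficit is $\lesssim\sigma_jr^{d-1}\int(r-s-w_r)\,\Lambda(\mathrm ds)$.

For a general norm the last integral is at most $\epsilon r\Lambda(r)$. In the Euclidean case its integrand is at most $\min\{r-s,\ 2\epsilon^2r^2/(r-s)\}$. Moreover, Eq. (3) gives $\Lambda(\mathrm ds)\le2\beta\Lambda(r)\,\mathrm ds/r$ on $(r/2,r]$. The integral is then $\lesssim\epsilon^2\ln(1/\epsilon)\,r\Lambda(r)$. By Eq. (6),

$$\Pr(R_j>r)\le e^{-\sigma_j(1-\kappa)\Phi(r)}\quad\text{for all }r,$$

with $\kappa=C\epsilon$ in general and $\kappa=C\epsilon^2\ln(1/\epsilon)$ in the Euclidean case. In other words, $\sigma_j(1-\kappa)\Phi(R_j)$ is stochastically smaller than a unit exponential variable.

Next, $\Phi$ is a convex increasing function of the volume $bR^d$. To see this, fix $s$ and regard the integrand of Eq. (5) as a function of $x=R^d$. It vanishes for $x\le s^d$, and beyond that point its derivative $2(2-sx^{-1/d})^{d-1}$ is positive and nondecreasing.

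By Eq. (11) and Jensen's inequality, $|Z_0|\ge v$ implies $\sum_j\sigma_j\Phi(R_j)\ge\Phi$. Let $\Gamma_M$ be a sum of $M$ independent unit exponentials. Markov's inequality for $e^{(1-1/\Phi)\Gamma_M}$ gives

$$\Pr(|Z_0|\ge v)\le\Pr\big(\Gamma_M\ge(1-\kappa)\Phi\big)\le p:=\exp(-\Phi+\kappa\Phi+M\ln\Phi+1).$$

We choose $\epsilon=(\ln\Phi/\Phi)^{1/d}$ in general and $\epsilon=\Phi^{-1/(d+1)}$ in the Euclidean case. Then $\ln p+\Phi$ has the orders claimed in Eqs. (8) and (9).

Finally we average over birth times. Since $Z_t\subset Z_0$, Eqs. (4) and (7) give

$$\Pr(V\ge v)\le\frac1N\int\min(p,e^{-Y})\,\mathrm d\Lambda=\frac1N\int_{\ln(1/p)}^\infty e^{-x}\Lambda(\{Y\le x\})\,\mathrm dx\lesssim\int_{\ln(1/p)}^\infty(1+x)e^{-x}\,\mathrm dx\lesssim\Phi\,p.$$

The extra factor $\Phi$ is absorbed in the error terms. ∎

*Proof of the lower bounds.* Consider the space-time region

$$F_t(R)=\{(y,s):\ s-t<\|y\|<2R+t-s\}.$$

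An attempt outside it removes nothing from the ball $RB$. If $\|y\|\le s-t$, then $s+\|x-y\|\ge t+\|x\|$ for all $x$. If $\|y\|\ge2R+t-s$ and $\|x\|\le R$, then $s+\|x-y\|\ge t+2R-\|x\|\ge t+\|x\|$.

We have $\mu(F_0(R))=\Phi$. For $t\le R$, replacing $F_0$ by $F_t$ changes the volume of each time slice by $\lesssim tR^{d-1}$, and the slices with $s\ge2R$ are empty. Hence

$$\mu(F_t(R))\le\Phi(R)\,(1+Ct/R).\tag{12}$$

We keep only the birth times $t\le R/\Phi$. By Eqs. (3), (6) and (7), their weight in Eq. (4) is $\Lambda(R/\Phi)/N\gtrsim\Phi^{-\beta}$. For each of them, $F_t(R)$ is empty with probability at least $e^{-\Phi-C}$, and then $|Z_t|\ge v$. This proves the lower bound in Eq. (8).

For Eq. (9) we enlarge the ball slightly and let $k$ neighbors cut into it. Put $\eta=\Phi^{-2/(d+1)}$, take $R\le R_+\le2R$, and set

$$R_-=(1-\eta)R_+,\qquad H=F_t(R_+)\setminus F_t(R_-).$$

For $s\le R/2$, the slice of $H$ is a shell of width $2\eta R_+$ and inner radius at least $R$. Therefore $\mu(H)\gtrsim\eta R^d\Lambda(R/2)\gtrsim\Phi^\gamma$.

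An attempt $(\rho\theta',s)\in H$ satisfies $\rho+s-t\ge2R_-$. Equation (10) and $|r\theta-\rho\theta'|+\rho-r\le2\rho$ give

$$|r\theta-\rho\theta'|\ge\rho-r+\tfrac12r|\theta-\theta'|^2.$$

The attempt can thus take a point $r\theta\in R_+B$ from the origin only if $r>R_-$ and $|\theta-\theta'|^2<4\eta$. It removes at most a fraction $C_0\eta^{(d+1)/2}=C_0/\Phi$ of that ball.

Now let $k=\lfloor\xi\Phi^\gamma\rfloor$, with $0<\xi\le1$, and $R_+=R(1+C_0k/\Phi)$. Suppose that $F_t(R_-)$ is empty and $H$ contains exactly $k$ attempts. Then, for large $\Phi$,

$$|Z_t|\ge v\,(1+C_0k/\Phi)^d(1-C_0k/\Phi)\ge v.$$

By Eqs. (6) and (12), $\mu(F_t(R_+))\le\Phi+C_1k$, with $C_1$ independent of $\xi$. The event therefore has probability

$$e^{-\mu(F_t(R_+))}\,\frac{\mu(H)^k}{k!}\ \ge\ e^{-\Phi-C_1k}\Big(\frac{\mu(H)}k\Big)^k\ \ge\ e^{-\Phi+k},$$

once $\xi$ is a small enough constant. Multiplying by the weight $\Phi^{-\beta}$ of the birth times completes the proof. ∎

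### B. Small grains

A small grain is typically born just before two fronts reach its position. To describe it, let $u(\theta)$ be the gradient of the norm at $\theta$, which exists for $\sigma$-almost every $\theta$. Define the convex sets and volumes

$$K(\theta,a)=\{z:\ \|z\|+u(\theta)\cdot z\le a\},\qquad W(\theta_1,\theta_2;a_1,a_2)=|K(\theta_1,a_1)\cap K(\theta_2,a_2)|.$$

For spherical growth $K$ is a solid paraboloid, and the intersection is a lens. The volume $W$ may be infinite, and it is homogeneous of degree $d$ in $(a_1,a_2)$.

**Theorem 3.** *We have*

$$\lim_{v\to0}v^{-2/d}\Pr(V\le v)=\frac{\alpha_B}N\int Y'(t)^2e^{-Y(t)}\,\Lambda(\mathrm dt),\tag{13}$$

*where*

$$\alpha_B=\frac14\iint\sigma(\mathrm d\theta_1)\,\sigma(\mathrm d\theta_2)\int_0^1W(\theta_1,\theta_2;x,1-x)^{-2/d}\,\mathrm dx\ \in(0,\infty).\tag{14}$$

*The limit is finite, and it is positive except for exact site saturation.*

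*Proof.* Fix the birth time $t$. An attempt $(\rho\theta,s)$ reaches the origin with *lag* $\delta=\rho+s-t$. The lags form a Poisson process of intensity $Y'(t+\delta)$. The directions are independent with law $\sigma$, and independent of the lags and distances.

Up to a null event, survival means that all lags are positive. Order them as $\delta_1<\delta_2<\cdots$. Put $v=\epsilon^d$ and $\delta_i=\epsilon a_i$. Then

$$\epsilon^{-2}\Pr(V\le\epsilon^d)=\frac1N\int\Lambda(\mathrm dt)\iint\sigma(\mathrm d\theta_1)\sigma(\mathrm d\theta_2)\iint_{0<a_1<a_2}Y'(t+\epsilon a_1)\,Y'(t+\epsilon a_2)\,e^{-Y(t+\epsilon a_2)}\,q_\epsilon\,\mathrm da_1\mathrm da_2,\tag{15}$$

where $q_\epsilon$ is the conditional probability that $|Z_t|\le\epsilon^d$. We apply dominated convergence.

The $i$th attempt imposes the constraint

$$\|x\|+\rho_i-\|\rho_i\theta_i-x\|\le\delta_i.\tag{16}$$

By convexity, $\|\rho_i\theta_i-x\|\ge\rho_i-u(\theta_i)\cdot x$. The region allowed by Eq. (16) therefore contains $K(\theta_i,\delta_i)$, which in turn contains $(\delta_i/2)B$.

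*Pointwise limit.* At $t=0$ the integrand tends to zero, so let $t>0$. Given $\delta_i\le1$, the probability that $\rho_i<\rho_0$ is at most $bd\,\rho_0^{d-1}\Lambda(t+1)/Y'(t)$. This is small with $\rho_0$, uniformly in $\epsilon$. Also, for each $L$, $\Pr(\delta_3\le2L\epsilon)\to0$. With probability tending to one, only the first two attempts thus constrain the grain inside $\epsilon LB$.

Put $x=\epsilon z$ in Eq. (16) and divide by $\epsilon$. The left side tends to $\|z\|+u(\theta_i)\cdot z$, uniformly for $\|z\|\le L$ and $\rho_i\ge\rho_0$.

Let $K_{12}=K(\theta_1,a_1)\cap K(\theta_2,a_2)$. If $K_{12}$ is bounded, take $L$ large and fix any $\zeta\in(0,1)$. With probability tending to one, $\epsilon^{-1}Z_t\cap LB$ lies between $(1-\zeta)K_{12}$ and $(1+\zeta)K_{12}$. As $Z_t$ is star-shaped, it then has no other part, and $\epsilon^{-d}|Z_t|\to W$ in probability.

If $K_{12}$ is unbounded, then $W=\infty$, because $K_{12}$ is convex with nonempty interior. The lower bound $|K_{12}\cap LB|$, with $L$ arbitrary, shows that $\epsilon^{-d}|Z_t|\to\infty$ in probability.

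Hence $q_\epsilon\to\mathbf 1\{W<1\}$ outside the null set $\{W=1\}$.

*Domination.* Let $\varrho(\theta)$ be the largest radius of a Euclidean ball that lies in $B$ and contains $\theta\in\partial B$. We use the following result of McMullen and of Schütt and Werner [16]. If a convex body contains the Euclidean unit ball, the boundary points with $\varrho\ge\tau$ make up at least a fraction $(1-\tau)^{d-1}$ of its surface area, for $0\le\tau\le1$. After rescaling, this gives $\sigma(\varrho<\tau)\lesssim\tau$, and so

$$\int\varrho^{-(d-1)/d}\,\mathrm d\sigma<\infty.\tag{17}$$

Let $e$ be the outer unit normal at $\theta$, and let $z\perp e$. For $|z|\le\varrho$, the point $\theta+z-(|z|^2/\varrho)e$ lies in the inscribed ball. Therefore

$$\|\theta+z\|\le1+C|z|^2/\varrho.$$

For $|z|>\varrho$ the same bound follows from the triangle inequality.

Now take $\theta=\theta_1$ and consider the points $x=-\lambda(\theta+z)$ with $0\le\lambda\le\delta_2/4$ and $C|z|^2/\varrho\le\delta_1/\delta_2$. They satisfy $\|x\|\le\delta_2/2$ and

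$$\|x\|+u(\theta)\cdot x=\lambda(\|\theta+z\|-1)\le\delta_1.$$

All of them thus belong to $Z_t$. They form a cone, whose volume gives

$$\epsilon^{-d}|Z_t|\gtrsim a_2^d\,\big[\varrho(\theta_1)\,a_1/a_2\big]^{(d-1)/2}.$$

Consequently $q_\epsilon$ vanishes unless the right side is at most a constant $C$. Writing $a_1=xa_2$, we find that this region of the $(a_1,a_2)$ plane has area

$$\lesssim\int_0^1[\varrho(\theta_1)\,x]^{-(d-1)/d}\,\mathrm dx,$$

which is $\sigma$-integrable by Eq. (17).

The remaining factor in Eq. (15) is at most $\sup_{t'\ge t}Y'(t')^2e^{-Y(t')}$. This is $\Lambda$-integrable, since $Y'$ and $\Lambda$ grow at most polynomially and $Y$ grows at least as $t^d$.

*Evaluation.* We may now pass to the limit in Eq. (15). By symmetry, the restriction $a_1<a_2$ can be replaced by a factor $1/2$. The substitution $(a_1,a_2)=(xa,(1-x)a)$ gives

$$\tfrac12\iint\mathbf 1\{W<1\}\,\mathrm da_1\mathrm da_2=\tfrac14\int_0^1W(\theta_1,\theta_2;x,1-x)^{-2/d}\,\mathrm dx.$$

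This proves Eqs. (13) and (14), with finite values.

For positivity, let $\theta_1$ and $-\theta_2$ be close to a point where the norm is differentiable. Then $u(\theta_1)+u(\theta_2)$ is small, and adding the two inequalities that define $K_{12}$ shows that it is bounded. Such pairs have positive measure, so $\alpha_B>0$. Finally, $Y'(t)>0$ for $t>0$, so the integral in Eq. (13) vanishes only if $\Lambda$ is concentrated at $t=0$. ∎

### C. Small grain shapes

Two-sided grains are a familiar feature of continuous nucleation [7,17]. We now compute their volumes, and hence $\alpha_B$, for the two most common growth shapes.

*Spherical growth.* Let $\varphi$ be the angle between $\theta_1$ and $\theta_2$, and let $\omega_{d-1}$ be the volume of the unit ball in $d-1$ dimensions. Lift $z$ to the point $(|z|,z)$ of the light cone. The two constraints become $k_i\cdot(|z|,z)\le1$, with the Minkowski product and the null vectors $k_i=(1,-\theta_i)/a_i$. The measure $\mathrm dz/|z|$ is Lorentz invariant. Therefore

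$$Q=\int_{K_{12}}(|z|,z)\,\frac{\mathrm dz}{|z|}$$

transforms as a vector, and its time component is $W$.

In the rest frame of $k_1+k_2$ we have $k_{1,2}=(1,\pm e_1)/a$. Invariance of $k_1\cdot k_2$ gives $a^2=a_1a_2/\sin^2(\varphi/2)$. In this frame the region is $|z|+|z_1|\le a$. It is centrally symmetric and has volume $2\omega_{d-1}a^d/(d+1)$. Hence $Q=\omega_{d-1}a^{d+1}(k_1+k_2)/(d+1)$, and in the original frame

$$W=\frac{\omega_{d-1}}{d+1}\,\frac{(a_1+a_2)(a_1a_2)^{(d-1)/2}}{\sin^{d+1}(\varphi/2)}.$$

The variable $\sin^2(\varphi/2)$ has a beta distribution with both parameters equal to $(d-1)/2$. In terms of Euler's beta function $\mathrm B$, Eq. (14) becomes

$$\alpha_{\rm ball}=\frac14\Big(\frac{d+1}{\omega_{d-1}}\Big)^{2/d}\,\mathrm B\Big(\frac1d,\frac1d\Big)\,\frac{\mathrm B\big(\frac{d-1}2+\frac{d+1}d,\frac{d-1}2\big)}{\mathrm B\big(\frac{d-1}2,\frac{d-1}2\big)}.\tag{18}$$

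This equals exactly $1/2$ for $d=2$, and approximately $0.667$ for $d=3$.

*Square lattice with $g=1$.* Here $\|z\|=|z_1|+|z_2|$ and $b=2$. The gradient takes the four values $(\pm1,\pm1)$ with equal probabilities. The set $K_{12}$ is bounded only for opposite gradients, which have probability $1/4$.

In the coordinates $\xi_\pm=z_1\pm z_2$, whose area element is $\mathrm dz=\mathrm d\xi_+\mathrm d\xi_-/2$, this set is

$$-a_2/2\le\xi_+\le a_1/2,\qquad|\xi_-|\le\min(a_1-\xi_+,\,a_2+\xi_+).$$

Thus $W=(a_1^2+4a_1a_2+a_2^2)/8$, and

$$\alpha_{\rm square}=\frac12\int_0^1\frac{\mathrm dx}{1+2x(1-x)}=\frac{\ln(2+\sqrt3)}{2\sqrt3}.\tag{19}$$

### D. Kinetics and grain area

The function $\Phi$ can be read from the KJMA plot. Writing the integrand of Eq. (5) as $[R+(R-s)]^d-[R-(R-s)]^d$ and expanding, we obtain

$$\Phi(R)=2RY'(R)=2m(R)\,Y(R)\quad(d=2),\qquad\Phi(R)=R^2Y''(R)+2Y(R)\quad(d=3).\tag{20}$$

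Theorem 2 and the first identity give Eq. (1).

The planar relation can be inverted. Let $\mathcal L(R)=-\ln\Pr(A\ge bR^2)$. Since $\mathcal L\sim\Phi$ and $2Y(t)=\int_0^t\Phi(R)\,\mathrm dR/R$,

$$m(t)\sim\mathcal L(t)\Big/\int_1^t\mathcal L(R)\,\frac{\mathrm dR}R\qquad(t\to\infty).$$

The final microstructure thus determines the late-time KJMA exponent. In any dimension, a constant exponent $m$ corresponds to $\Lambda\propto t^{m-d}$. The tail is then a compressed exponential, with $-\ln\Pr(V\ge v)$ asymptotically proportional to $v^{m/d}$.

We turn to the planar model of Ref. [2], with $\Lambda=c(1-e^{-nt})$ in rescaled units. For a grain of area $A=bR^2$,

$$\Phi=4cA\left[1-\frac{1-e^{-nR}}{nR}\right].\tag{21}$$

This single expression describes the whole crossover. It reduces to $2cnA^{3/2}/\sqrt b$ for $nR\ll1$, and to $4cA$ for $nR\gg1$.

At the other end, Theorem 3 gives, for the reduced area $A'=NA$,

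$$\Pr(A'\le x)\sim p_0x,\qquad p_0=\frac{\alpha_B}{N^2}\int Y'^2e^{-Y}\,\mathrm d\Lambda,\qquad Y'(t)=2bc\Big[t-\frac{1-e^{-nt}}n\Big].\tag{22}$$

*Fast nucleation.* When $n^2/bc\to\infty$ we have $N/c\to1$. Rescaling time by $n$ and using $\int_0^\infty(x-1+e^{-x})^2e^{-x}\,\mathrm dx=5/6$, we find

$$p_0\sim\frac{10}3\,\alpha_B\,\frac{b^2c}{n^2}.$$

This is small but positive, whereas the gamma law of index 3.65 has $p_0=0$.

In fact no gamma law is exact for any finite $n$. A gamma law of mean one with $0<p_0<\infty$ must be $e^{-A'}$. But by Eq. (21) the true tail decays at rate $4c/N\ge4$. Log-normal laws are also excluded, since they have $p_0=0$.

*Homogeneous nucleation.* For $\Lambda=It$ we have $Y=bIt^3/3$ and $N=I(3/bI)^{1/3}\Gamma(4/3)$. The two ends of the distribution are

$$-\ln\Pr(A'\ge x)\sim\frac{2\,x^{3/2}}{\sqrt3\,\Gamma(4/3)^{3/2}}\approx1.368\,x^{3/2},\qquad p_0=b\,\alpha_B\,\frac{\Gamma(5/3)}{\Gamma(4/3)^2}.\tag{23}$$

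Equations (18) and (19) give $p_0\approx1.778$ for circular growth and $p_0\approx0.861$ on the square lattice with $g=1$. The law $e^{-A'}$ has $p_0=1$ and a simple exponential tail, so it is wrong at both ends.

The large-grain rate in Eq. (23) is the same for every growth shape, while the small-grain amplitude for discs is about twice that for squares. A change of growth shape therefore cannot in general be absorbed by rescaling time.

## IV. CONCLUSIONS

We have expressed both ends of the grain size distribution exactly in terms of the transformation kinetics. Large grains are controlled by $\Phi$, which in the plane is twice the KJMA exponent times $-\ln(1-X)$. Small grains are typically trapped between two fronts, and their fraction scales as $v^{2/d}$ with the amplitude given in Eq. (13). For the model of Castro, Sánchez and Domínguez-Adame, Eqs. (21) and (22) give these limits for every nucleation rate. The same results apply to a time-dependent growth speed common to all grains, if time is measured by the radius of an isolated grain and Eq. (3) holds in that variable.

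Several questions remain open.

- Our results concern the two ends of the distribution function. At intermediate sizes, the approximations of Refs. [8,9] remain the practical description.
- On the lattice, the dilute limit is taken before the limit of extreme size. For $g<1$ we have also used the earliest-neighbor rule.
- The bounds in Eq. (9) differ by a logarithm, and the gap in Eq. (8) is wider. We have not determined the coefficient of the correction term.
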